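\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bB}{\mathbf{B}^r_{p,\theta}}
\newcommand{\bH}{\mathbf{H}^r_{p}}
\newcommand{\bW}{\mathbf{W}^r_{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sgn}{\mathrm{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Widths of mixed smoothness classes in $L_q$ for $q<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Kolmogorov and linear widths of classes of $d$-variate periodic functions with dominating mixed smoothness, when the error is measured in $L_q$ with $1<q<2$. First, we find their order for the Sobolev class $\bW$. Second, we show that for the Nikol'skii class $\bH$ with $q<p<2$ both widths have order $m^{-r}(\log m)^{(d-1)(r+1/p)}$, which closes a long-standing gap. The result extends to all Besov classes $\bB$ with $p\geq q$ and sufficiently large smoothness. For small $\theta$ the hyperbolic cross turns out not to be optimal. It is beaten by a linear method that adds up blocks of wavelet coefficients, placed in subspaces with small overlaps, as in the vector-valued measurement model of compressive sensing. At the endpoint $q=1$ we obtain the exact order for Nikol'skii and Besov classes in two variables, and the exact power of the logarithm in every dimension.
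\end{abstract}

\section{Introduction}

The Kolmogorov width $d_m(\mathbf F,L_q)$ of a function class $\mathbf F$ is the smallest error with which $\mathbf F$ can be approximated in $L_q$ from a subspace of dimension $m$. The linear width $\lambda_m(\mathbf F,L_q)\geq d_m(\mathbf F,L_q)$ is the smallest error of a linear operator of rank $m$. For the Sobolev, Nikol'skii and Besov classes $\mathbf W^r_p$, $\bH$ and $\bB$ of dominating mixed smoothness, the natural candidates for optimal subspaces are the trigonometric polynomials with frequencies in a hyperbolic cross. Deciding when they are optimal has been a central problem of multivariate approximation since the work of Babenko in 1960. The monographs \cite{DTU,Rom,Tem18} describe what is known.

For $2\leq q<\infty$ and large smoothness the orders of the Kolmogorov widths are classical. For $q<2$ there are gaps, even away from the endpoints. The case of $\bH$ with $1<p<q\leq 2$ was settled by Galeev \cite{Gal}. If $q<p<2$, however, the available estimates are
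\begin{equation}\label{eq:gap}
m^{-r}(\log m)^{(d-1)(r+1/2)}\lesssim d_m(\bH,L_q)\leq\lambda_m(\bH,L_q)\lesssim m^{-r}(\log m)^{(d-1)(r+1/p)},
\end{equation}
see \cite[Chapters 4 and 6]{DTU}. The upper bound comes from the hyperbolic cross and the lower bound from entropy numbers. The entropy numbers of these classes are now understood for large smoothness, including the uniform norm \cite{BNU,MT}. They cannot close the gap, because in the present range they have the order of the left-hand side of \eqref{eq:gap}. The class $\bW$ in $L_q$ with $q<2$, and the classes $\bB$ with $\max\{q,\theta\}<\min\{p,2\}$, are two further cases for which we know of no solution.

Parts of our approach to these problems have parallels in the study of fusion frames. Ayaz, Dirksen and Rauhut \cite{ADR} studied signals whose blocks $x_j$ lie in prescribed subspaces $W_j$. Their starting point is that orthogonal subspaces allow every block to be read off from the single vector $y=\sum_jx_j$ by projecting onto $W_j$, and they showed that much of this saving survives when the subspaces are only incoherent. Their proof controls random vectors $V\xi$ through the Frobenius and operator norms of the matrices $V$. They also bounded the number of measurements from below by placing block sparse vectors in a quotient space, an argument that was carried over to Gelfand numbers of Besov embeddings in \cite{DU}. For us a block consists of the coefficients attached to all dyadic boxes of one shape.

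In the first part of the paper we treat the Sobolev class. Theorem~\ref{thm:W} shows that the hyperbolic cross is optimal for $\bW$ in $L_q$, $1<q\leq 2$. The proof rests on the small average coherence of the translates of a hyperbolic Dirichlet kernel.

In the second part we treat the Nikol'skii and Besov classes. Our main result, Theorem~\ref{thm:main}, shows that for $q>1$ the \emph{upper} bound in \eqref{eq:gap} is the true order. The same theorem shows that the hyperbolic cross is \emph{not} optimal for $\bB$ if $\max\{q,\theta\}<\min\{p,2\}$. In that range we compress a whole layer of coefficients into one vector-valued measurement and decode by projection. The resulting cross-talk between blocks is large in $L_2$. But the cross-talk caused by any one block is confined to a small part of the torus, and so it is small in $L_q$.

The final section concerns $L_1$. For $d=2$ we close the gap in \eqref{eq:gap} there as well. For $d\geq3$, and for $\bW$ in every dimension, our bounds in $L_1$ match only up to a factor $(\log m)^{o(1)}$.

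\subsection{Mixed smoothness and dyadic blocks}

Throughout, $d\geq2$ and functions on $\T^d=[0,1)^d$ are real-valued. The constants in $\lesssim$ and $\asymp$ may depend on $d$ and on fixed parameters such as $r,p,q,\theta$. We write $\|\cdot\|_p$ for the norm of $L_p(\T^d)$ and $|\cdot|_p$ for the usual $\ell_p$-norm. The operator and Frobenius norms are $\|\cdot\|_{2\to2}$ and $\|\cdot\|_F$.

Let $\chi_0$ be a smooth even function equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put $\chi_i=\chi_0(2^{-i}\cdot)-\chi_0(2^{1-i}\cdot)$ for $i\geq1$. For $j\in\N_0^d$ let $A_j$ be the Fourier multiplier with symbol $\prod_\mu\chi_{j_\mu}(\nu_\mu)$, and let $|j|=j_1+\dots+j_d$. For $r>0$ and $1\leq p,\theta\leq\infty$, the class $\bB$ is the unit ball of the norm
$$
\|f\|_{B}=\Big(\sum_j2^{r|j|\theta}\|A_jf\|_p^\theta\Big)^{1/\theta},
$$
with a supremum if $\theta=\infty$, and $\bH=\mathbf B^r_{p,\infty}$. The class $\bW$ consists of the functions $F*\phi$ with $\|\phi\|_1\leq1$, where
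$$
F(x)=\prod_{\mu=1}^d\Big(1+2\sum_{\nu\geq1}\nu^{-r}\cos(2\pi\nu x_\mu-\alpha_\mu\pi/2)\Big)
$$
is the Bernoulli kernel and $\alpha\in\R^d$ is arbitrary.

A dyadic box has \emph{shape} $j$ if its side lengths are $2^{-j_1},\dots,2^{-j_d}$. Let $\cR_n$ be the set of dyadic boxes of volume $2^{-n}$ in $[0,1)^d$, and let $J_n=\{j:|j|=n\}$ be the set of their shapes. We set
$$
b=b_n=\#J_n\asymp (n+1)^{d-1},\qquad N=N_n=\#\cR_n=2^nb .
$$
Note that
\begin{equation}\label{eq:scale}
m\asymp N\quad\Longrightarrow\quad b\asymp(\log m)^{d-1},\qquad 2^{n}\asymp m/(\log m)^{d-1}.
\end{equation}
Since widths decrease with $m$, we may always assume that $m$ and $n$ are large. A vector $a\in\R^{\cR_n}$ consists of $b$ \emph{blocks} $a_j\in\R^{2^n}$, one for each shape, and we write $\|a_j\|_p=2^{-n/p}|a_j|_p$.

For a finite-dimensional subspace $Q\subset L_q$, the quotient norm is $\|f\|_{L_q/Q}=\min_{u\in Q}\|f-u\|_q$. We write $z\perp Q$ if $\langle z,u\rangle=\int zu=0$ for all $u\in Q$. All our lower bounds use the inequality
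\begin{equation}\label{eq:dual}
\langle f,z\rangle\leq\|f\|_{L_q/Q}\,\|z\|_{q'}\qquad(z\perp Q,\ \ 1/q+1/q'=1).
\end{equation}

\section{Widths of the Sobolev class}

\subsection{An upper bound from the hyperbolic cross}

We first recall the known upper bound. The Bernoulli kernel satisfies
\begin{equation}\label{eq:bern}
\|A_jF\|_1\lesssim2^{-r|j|},\qquad\|A_jF\|_\infty\lesssim2^{(1-r)|j|}.
\end{equation}
These estimates and the following inequality of Temlyakov can be found in \cite{Tem18,DTU}.

\begin{lemma}\label{lem:tem}
Let $1\leq p<t<\infty$, and let $f_j$ be trigonometric polynomials of degree at most $2^{j_\mu+1}$ in the $\mu$-th variable. Then
$$
\Big\|\sum_jf_j\Big\|_t\lesssim\Big(\sum_j\big(2^{|j|(1/p-1/t)}\|f_j\|_p\big)^t\Big)^{1/t}.
$$
\end{lemma}

Let $1\leq q\leq2$ and $r>1-1/q$. By Lemma~\ref{lem:tem} with $p=1$, or by the triangle inequality if $q=1$, we have $\|\sum_{|j|>n}A_jF\|_q\lesssim2^{-n(r-1+1/q)}b^{1/q}$. The operator $\sum_{|j|\leq n}A_j$ has rank $O(N)$. Hence \eqref{eq:scale} gives
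\begin{equation}\label{eq:Wupper}
\lambda_m(\bW,L_q)\lesssim m^{-r+1-1/q}(\log m)^{(d-1)(r-1+2/q)}.
\end{equation}

\subsection{A matching lower bound}

For $q=2$ the bound \eqref{eq:Wupper} is known to be sharp \cite{Tem18}. We show that this remains true below $2$.

\begin{theorem}\label{thm:W}
Let $1<q\leq2$ and $r>1-1/q$. Then for $m\geq2$,
$$
d_m(\bW,L_q)\asymp\lambda_m(\bW,L_q)\asymp m^{-r+1-1/q}(\log m)^{(d-1)(r-1+2/q)}.
$$
Moreover, for all $r>0$ and $\kappa>0$,
$$
m^{-r}(\log m)^{(d-1)(r+1)-\kappa}\lesssim d_m(\bW,L_1)\leq\lambda_m(\bW,L_1)\lesssim m^{-r}(\log m)^{(d-1)(r+1)}.
$$
\end{theorem}

\subsubsection{Translates of a kernel}

Let $\Delta_n$ be the set of frequencies $\nu$ for which there is a $j\in J_n$ with $2^{j_\mu}\leq|\nu_\mu|<2^{j_\mu+1}$ for all $\mu$. It has $2^dN$ elements. Its Dirichlet kernel $K(x)=\sum_{\nu\in\Delta_n}e^{2\pi i\langle\nu,x\rangle}$ satisfies
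\begin{equation}\label{eq:dirichlet}
\|K\|_t\lesssim2^{n(1-1/t)}b^{1/t}\qquad(2\leq t<\infty),
\end{equation}
by Parseval's identity and Lemma~\ref{lem:tem} with $p=2$. In this section $f_y$ denotes the translate $f(\cdot-y)$.

\begin{lemma}\label{lem:translates}
Let $1<q\leq2$, and let $f\in L_q$ satisfy $|\hat f(\nu)|\asymp1$ on $\Delta_n$. If $Q\subset L_q$ and $\dim Q\leq N$, then
$$
\int\|f_y\|_{L_q/Q}^q\,dy\gtrsim2^{n(q-1)}b.
$$
\end{lemma}

\begin{proof}
Let $X\subset L_2$ be the space of real polynomials with spectrum in $\Delta_n$. Then $\langle g,K_x\rangle=g(x)$ for $g\in X$, and $\int K_y\otimes K_y\,dy$ is the identity of $X$. Convolution with $f$ defines an operator $M$ on $X$, all of whose singular values are of order one. Let $P$ be the orthogonal projection of $X$ onto $\{g\in X:g\perp Q\}$. Its rank is at least $N$. Put $T=PM$ and $z_y=TK_y$. Then $z_y\perp Q$. Since $f_y$ and $MK_y$ have the same Fourier coefficients on $\Delta_n$,
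\begin{equation}\label{eq:trace}
\int\langle f_y,z_y\rangle\,dy=\int\|TK_y\|_2^2\,dy=\|T\|_F^2\gtrsim N.
\end{equation}

We now compare $z_y(x)=\langle TK_y,K_x\rangle$ with $\langle K_y,K_x\rangle=K(x-y)$, using the tensor power identity behind the higher order Welch bounds. For an integer $s\geq1$, consider the operator $G=\int K_y^{\otimes s}\otimes K_y^{\otimes s}\,dy$ on $X^{\otimes s}$. We have
$$
\iint z_y(x)^{2s}\,dx\,dy=\Tr\big(T^{\otimes s}G(T^{\otimes s})^*G\big)\leq\|T\|_{2\to2}^{2s}\|G\|_F^2=\|T\|_{2\to2}^{2s}\|K\|_{2s}^{2s}.
$$
By \eqref{eq:dirichlet}, it follows that $(\int\|z_y\|_t^t\,dy)^{1/t}\lesssim2^{n(1-1/t)}b^{1/t}$ for even $t$. H\"older's inequality extends this to all $2\leq t<\infty$. Taking $t=q'$ and using \eqref{eq:dual} and \eqref{eq:trace}, we get
$$
2^nb\lesssim\Big(\int\|f_y\|_{L_q/Q}^q\,dy\Big)^{1/q}\,2^{n/q}b^{1-1/q},
$$
which is the assertion.
\end{proof}

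\subsubsection{Proof of Theorem~\ref{thm:W}}

In view of \eqref{eq:Wupper}, only the lower bounds remain. Let $\dim Q\leq m$, and take the least $n$ with $m\leq N/2$. The translates $F_y$ lie in the $L_q$-closure of $\bW$. For $q>1$, Lemma~\ref{lem:translates} applied to $2^{rn}F$ gives $\sup_y\|F_y\|_{L_q/Q}\gtrsim2^{-n(r-1+1/q)}b^{1/q}$, as required.

For the bound in $L_1$, put $D=2^{rn}\sup_y\|F_y\|_{L_1/Q}$. We truncate both the kernel and its approximants. Fix a constant $c>d$ so large that the range $Y$ of $\sum_{|j|\leq n-c}A_j$ has dimension at most $N/2$. Set
$$
f=2^{rn}\sum_{n-c<|j|\leq n+L}A_jF,\qquad L=d+\lceil r^{-1}\log_2b\rceil .
$$
Then $\hat f=2^{rn}\hat F$ on $\Delta_n$. By \eqref{eq:bern},
$$
\|f\|_1\lesssim b,\qquad\|f\|_\infty\lesssim2^nb^{1+1/r},\qquad2^{rn}\sum_{|j|>n+L}\|A_jF\|_1\lesssim1.
$$
The space $Q'=Q+Y$ has dimension at most $N$. A best approximant $u^y\in Q'$ to $f_y$ in $L_1$ satisfies $\|f_y-u^y\|_1\lesssim D+1$ and $\|u^y\|_1\leq2\|f\|_1\lesssim b$.

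Let $\rho$ be the sum of the absolute values of the elements of an Auerbach basis of $Q'\subset L_1$. Then $\|\rho\|_1\leq N$ and $|u|\leq\rho\|u\|_1$ for all $u\in Q'$. The complement of $\Omega=\{\rho\leq bN\}$ has measure at most $1/b$, so $\int\|\one_{\Omega^c}f_y\|_1\,dy\lesssim1$. Furthermore,
$$
\|f_y-\one_\Omega u^y\|_1\lesssim D+1+\|\one_{\Omega^c}f_y\|_1,\qquad\|f_y-\one_\Omega u^y\|_\infty\lesssim2^nb^{3+1/r}.
$$
Fix any $q\in(1,2]$ and apply Lemma~\ref{lem:translates} to the space $\one_\Omega Q'$. Since $\|g\|_q^q\leq\|g\|_1\|g\|_\infty^{q-1}$, we obtain
$$
2^{n(q-1)}b\lesssim(D+1)\big(2^nb^{3+1/r}\big)^{q-1}.
$$
Thus $D+1\gtrsim b^{1-(3+1/r)(q-1)}$. Choosing $q$ close to $1$ and using \eqref{eq:scale} completes the proof.
\qed

\section{Widths of the Nikol'skii and Besov classes}

\subsection{Approximation by the hyperbolic cross}

We recall two standard descriptions of $\bB$ by coefficients, see \cite{Vyb}. The first uses tensor products of periodized Daubechies wavelets with $\varrho>r$ vanishing moments. This orthogonal basis splits into $2^d$ families $(\psi_R)_R$, each indexed by the dyadic boxes, where absent members and their coefficients are set to zero. We normalize so that $\|\psi_R\|_2^2=|R|$ for the members that are present. Then $|\psi_R|\lesssim1$, and $\psi_R$ is supported in a fixed dilate of $R$. For each family, the coefficients of $f$ satisfy
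\begin{equation}\label{eq:analysis}
\Big(\sum_{j\in J_n}\|a_j\|_p^\theta\Big)^{1/\theta}\lesssim2^{-rn}\|f\|_B.
\end{equation}
We treat one family at a time, which only affects constants. Interpolation between $p=1$ and $p=2$ gives
\begin{equation}\label{eq:synthesis}
\Big\|\sum_{R\in\cR_n}a_R\psi_R\Big\|_p\lesssim2^{-n/p}|a|_p=\Big(\sum_{j\in J_n}\|a_j\|_p^p\Big)^{1/p}\qquad(1\leq p\leq2).
\end{equation}

For the second description, fix a smooth function $0\leq\varphi\leq1$ supported in $(0,1/2)^d$ with $c_0=\int\varphi>0$. Let $\varphi_R$ be its copy rescaled to $R$. Then
\begin{equation}\label{eq:atoms}
\Big\|\sum_{R\in\cR_n}a_R\varphi_R\Big\|_B\lesssim2^{rn}\Big(\sum_{j\in J_n}\|a_j\|_p^\theta\Big)^{1/\theta}.
\end{equation}
Both \eqref{eq:analysis} and \eqref{eq:atoms} follow from Young's inequality on $\mathbb Z^d$. Indeed, in either case a piece of index $j$ contributes to the piece of index $i$ with a factor $O(\prod_\mu2^{-\varrho(i_\mu-j_\mu)_+})$.

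Now let $1\leq q\leq\bar p:=\min\{p,2\}$. Keeping all layers up to the $n$-th and using \eqref{eq:scale}, \eqref{eq:analysis} and \eqref{eq:synthesis}, we recover the classical hyperbolic cross bound
\begin{equation}\label{eq:cross}
\lambda_m(\bB,L_q)\lesssim m^{-r}(\log m)^{(d-1)(r+(1/\bar p-1/\theta)_+)}.
\end{equation}

\subsection{Main result}

The order of the widths is governed by the parameter
$$
\sigma=\frac1{\max\{q,\theta\}}-\frac1{\min\{p,2\}}.
$$

\begin{theorem}\label{thm:main}
Let $1\leq q\leq2$, $q\leq p\leq\infty$, $1\leq\theta\leq\infty$ and $r>0$. If $\sigma>0$, assume that $r>\max\{1,(d-1)\sigma\}$. If $q>1$, or $d=2$, or $p\geq2$, then for $m\geq2$,
\begin{equation}\label{eq:main}
d_m(\bB,L_q)\asymp\lambda_m(\bB,L_q)\asymp m^{-r}(\log m)^{(d-1)(r-\sigma)}.
\end{equation}
In the remaining case, where $q=1$, $d\geq3$ and $p<2$, the upper bounds in \eqref{eq:main} hold, and the lower bounds hold with an extra factor $(\log m)^{-\kappa}$ for every $\kappa>0$.
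\end{theorem}

For $\theta=\infty$ we have $\sigma<0$, so there is no condition on $r>0$. Hence
$$
d_m(\bH,L_q)\asymp\lambda_m(\bH,L_q)\asymp m^{-r}(\log m)^{(d-1)(r+1/p)}\qquad(1<q\leq p\leq2),
$$
and for $d=2$ this holds in the whole range $1\leq q\leq p\leq2$.

\begin{remark}\label{rem:small}
Let $\sigma>0$. A single cosine just outside a hyperbolic cross of size $m$ shows that approximation from the cross has error at least of order $m^{-r}(\log m)^{(d-1)r}$. Our method improves on this by a power of $\log m$ for \emph{every} $r>0$, see the end of Section~\ref{sec:upper}. The lower bounds in Theorem~\ref{thm:main} also hold for every $r>0$. Some restriction on $r$ is nevertheless needed in \eqref{eq:main}, because functions of one variable already force $d_m\gtrsim m^{-r}$.
\end{remark}

We now relate Theorem~\ref{thm:main} to earlier work. We claim nothing new for $q=2$, for $1<p=q$, or for $p,\theta\geq2$; see \cite{DTU,Gal,Rom,Tem18}. In general, entropy numbers give the lower bound \eqref{eq:main} with $1/\theta-1/2$ in place of $\sigma$. Theorem~\ref{thm:main} raises this bound whenever $p<2$ or $\theta<q$, and it lowers the upper bound \eqref{eq:cross} whenever $\sigma>0$.

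The closest methods come from the study of finite-dimensional balls in mixed norms. Lower bounds for products of octahedra are due to Galeev \cite{Gal} and to Malykhin and Ryutin \cite{MR17}. Testing a random vector against its projection onto the annihilator of the approximating subspace is a known device in this area, see \cite{MR17,MR25}. We apply it to the square function itself, since passing to the mixed norm $(\sum_j\|a_j\|_q^2)^{1/2}$ would lose a power of $b$. Malykhin and Ryutin \cite{MR25} also found a range of mixed norms with exponents at most $2$ in which subspaces of half the dimension approximate unexpectedly well. Our upper bound is an effect of the same kind, although we need to concentrate the error in space. The labelling by subsets that achieves this is borrowed from the coded caching scheme of Maddah-Ali and Niesen \cite{MN}.

\section{Proof of Theorem~\ref{thm:main}}

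In this section we prove the upper bound for all $q$ and the lower bound for $q>1$. The lower bound for $q=1$ is proved in Section~\ref{sec:L1}.

\subsection{An upper bound using vector-valued measurements}\label{sec:upper}

Since $\|\cdot\|_2\leq\|\cdot\|_p$ for $p\geq2$, we may assume that $p\leq2$. If $\sigma\leq0$, then $(1/p-1/\theta)_+=-\sigma$ and the upper bound is \eqref{eq:cross}. For $\sigma>0$ we use the following lemma.

\begin{lemma}\label{lem:superpose}
Let $1\leq q\leq p\leq2$, and let $1\leq s<b$ be an integer with $sb^s\leq2^{n/d}$. There is a linear map $T$ on $\R^{\cR_n}$ of rank at most $2dN/s$ such that, for all $a$,
$$
\Big\|\sum_{R\in\cR_n}(a-Ta)_R\,\psi_R\Big\|_q\lesssim s\,b^{1/p-1/q}\Big(\sum_{j\in J_n}\|a_j\|_p^q\Big)^{1/q}.
$$
\end{lemma}

\begin{proof}
Put $\ell=\lceil n/d\rceil$. Every $j\in J_n$ has a coordinate that is at least $\ell$, and we split $J_n$ into $d$ sets accordingly. It suffices to construct a map of rank at most $2N/s$ for vectors whose blocks vanish outside one such set $J'$. We may assume that $j_1\geq\ell$ for all $j\in J'$.

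Cut $\T^d$ into $2^\ell$ slabs of width $2^{-\ell}$ in the first variable. Each box with shape in $J'$ lies in one slab, and each slab contains $2^{n-\ell}$ boxes of each such shape. Group the slabs into packets of $\binom bs$ slabs. Fewer than $2^\ell/s$ slabs are left over. On their coefficients we let $T$ be the identity, which contributes at most $N/s$ to the rank.

Within each packet, label the slabs bijectively by the $s$-element subsets $C\subset J_n$. Let $a_{j,C}\in\R^{2^{n-\ell}}$ list, in a fixed order, the coefficients of shape $j$ in the slab $C$. For $j\notin J'$ it is zero. We measure
$$
y_S=\sum_{j\in S}a_{j,S\setminus\{j\}}\qquad(S\subset J_n,\ \#S=s+1),
$$
and we decode by
$$
(Ta)_{j,C}=y_{C\cup\{j\}}\quad\text{if }j\in J'\setminus C,\qquad(Ta)_{j,C}=0\quad\text{otherwise}.
$$
In the language of \cite{ADR}, $y$ is one vector-valued measurement of blocks lying in the subspaces $W_j=\{y:y_S=0\text{ unless }j\in S\}$, and we decode by projecting onto $W_j$. Two such subspaces share only the fraction $s/(b-1)$ of their dimension. Since $\binom b{s+1}\leq\frac bs\binom bs$, all packets together contribute at most $N/s$ to the rank.

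The error $e=a-Ta$ is given by
$$
e_{j,C}=a_{j,C}\quad(j\in C),\qquad e_{j,C}=-\sum_{i\in C}a_{i,(C\cup\{j\})\setminus\{i\}}\quad(j\in J'\setminus C).
$$
Let $e_\omega$ be the part of $e$ in a slab $\omega$ with label $C=C(\omega)$. By the triangle inequality,
$$
|e_\omega|_p\leq\sum_{i\in C}Y_{i,\omega},\qquad\text{where}\quad Y_{i,\omega}^p=|a_{i,C}|_p^p+\sum_{j\notin C}|a_{i,(C\cup\{j\})\setminus\{i\}}|_p^p .
$$
Fix $i$. At most $s2^\ell/b$ slabs have $i\in C(\omega)$. In the sum of $Y_{i,\omega}^p$ over these slabs, every coefficient of shape $i$ occurs at most $s$ times. H\"older's inequality therefore gives
\begin{equation}\label{eq:Y}
\sum_{\omega:\,i\in C(\omega)}Y_{i,\omega}^q\leq\Big(\frac{s2^\ell}b\Big)^{1-q/p}(s2^n)^{q/p}\|a_i\|_p^q.
\end{equation}
The function $g_\omega=\sum_{R\subset\omega}e_R\psi_R$ is supported in a fixed dilate of $\omega$, and these dilates have bounded overlap. Using H\"older's inequality on each of them, and then \eqref{eq:synthesis} and \eqref{eq:Y}, we find
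\begin{align*}
\Big\|\sum_\omega g_\omega\Big\|_q^q&\lesssim2^{-\ell(1-q/p)}\sum_\omega\|g_\omega\|_p^q\\
&\lesssim2^{-\ell(1-q/p)}2^{-nq/p}s^{q-1}\sum_\omega\sum_{i\in C(\omega)}Y_{i,\omega}^q\leq s^qb^{q/p-1}\sum_i\|a_i\|_p^q.\qedhere
\end{align*}
\end{proof}

Let $\sigma>0$, so that $\theta<p$. Fix $\gamma>1$ and $0<\beta<1/\gamma$, and put $L=\lfloor\beta\log_2n\rfloor$. We keep the layers up to the $n$-th exactly. To the layer $n+l$, $1\leq l\leq L$, we apply Lemma~\ref{lem:superpose} with $s_l=\lceil2^{\gamma l}\rceil$. This is allowed for large $n$, because $s_l\leq2n^{\beta\gamma}=o(n/\log n)$. All further layers are discarded. The rank of the resulting operator is at most of order
$$
N+\sum_{l=1}^LN_{n+l}/s_l\lesssim N.
$$
Let $f\in\bB$. By \eqref{eq:analysis} and H\"older's inequality, the error in the layer $n+l$, $l\leq L$, is at most of order
$$
2^{-r(n+l)}s_l\,b^{1/p-1/q+(1/q-1/\theta)_+}=2^{-r(n+l)}s_l\,b^{-\sigma}.
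$$
For $l>L$ it is $O(2^{-r(n+l)})$, by \eqref{eq:synthesis} and $\theta<p$. Hence the total error is at most of order
\begin{equation}\label{eq:total}
2^{-rn}\Big(b^{-\sigma}\sum_{l=1}^L2^{(\gamma-r)l}+n^{-\beta r}\Big).
\end{equation}
If $r>\max\{1,(d-1)\sigma\}$, take $\beta=(d-1)\sigma/r$ and $1<\gamma<\min\{r,1/\beta\}$. Then \eqref{eq:total} is $O(2^{-rn}b^{-\sigma})$, and \eqref{eq:scale} gives the upper bound in Theorem~\ref{thm:main}.

For arbitrary $r>0$, take $\gamma=2$ and $\beta=\sigma/4$. The bracket in \eqref{eq:total} is then $O(n^{-\sigma/2}+n^{-r\sigma/4})$, which proves the claim in Remark~\ref{rem:small}.

\subsection{A lower bound using block sparse vectors}

For $R\in\cR_n$ let $h_R$ be the tensor product Haar function of $R$. It takes the values $\pm1$ on $R$, and we choose its sign so that it equals $1$ on the support of $\varphi_R$. Then $\langle\varphi_R,h_R\rangle=c_02^{-n}$, and so
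\begin{equation}\label{eq:corr}
\langle\varphi_R,\zeta\rangle\geq c_02^{-n}-2^{-n/2}\|\zeta-h_R\|_2\qquad(\zeta\in L_2).
\end{equation}
For $x\in\T^d$ let $P_x$ be the projection of $\R^{\cR_n}$ onto the $b$ coordinates with $x\in R$. The ranges of these projections form a tight fusion frame:
\begin{equation}\label{eq:tight}
\int P_x\,dx=2^{-n}I.
\end{equation}
In this notation, the Littlewood--Paley inequality for the tensor product Haar system reads
\begin{equation}\label{eq:LP}
\Big\|\sum_{R\in\cR_n}a_Rh_R\Big\|_t^t\leq C_t\int|P_xa|_2^t\,dx\qquad(2\leq t<\infty).
\end{equation}
We also use Rosenthal's inequality for independent symmetric random vectors in a Hilbert space (see \cite{Pin}):
\begin{equation}\label{eq:ros}
\E\Big|\sum_iX_i\Big|_2^t\lesssim\Big(\sum_i\E|X_i|_2^2\Big)^{t/2}+\sum_i\E|X_i|_2^t\qquad(2\leq t<\infty).
\end{equation}

From now on $\delta\in[1/b,1]$ is a power of $2$. It will be the proportion of nonzero entries in a block. We write $D_q(Q)=\sup_{f\in\bB}\|f\|_{L_q/Q}$.

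\begin{proposition}\label{prop:Lq}
Let $1<q\leq2$, and let $1\leq k\leq b$ be an integer. If $\dim Q\leq c_0^2N/4$, then
$$
D_q(Q)\gtrsim2^{-rn}\,k^{1/q-1/\theta}\,\delta^{1/2-1/p}\,b^{1/2-1/q}.
$$
\end{proposition}

\begin{proof}
Let $P$ be the orthogonal projection of $\R^{\cR_n}$ onto $\{a:\sum_Ra_Rh_R\perp Q\}$, and let $e_R$ denote the unit vectors. We have $\sum_R|e_R-Pe_R|_2^2\leq c_0^2N/4$. By averaging, we can choose $k$ shapes such that the set $\cR'$ of their boxes satisfies $\sum_{R\in\cR'}|e_R-Pe_R|_2^2\leq c_0^2k2^n/4$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:few}
\sum_{R\in\cR'}|e_R-Pe_R|_2\leq c_0k2^n/2.
\end{equation}

Divide the boxes of each chosen shape into groups of size $1/\delta$. Independently for each group, select a uniformly random box $R$ and a random sign. Let $\xi$ be the sum of the resulting vectors $\pm e_R$. Then $\E\,\xi\xi^*=\delta\Pi$, where $\Pi$ is the coordinate projection onto $\cR'$. Set
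$$
f=\sum_R\xi_R\varphi_R,\qquad z=\sum_R(P\xi)_Rh_R .
$$
Then $z\perp Q$, and $\|f\|_B\lesssim2^{rn}k^{1/\theta}\delta^{1/p}$ by \eqref{eq:atoms}. By \eqref{eq:corr} and \eqref{eq:few},
$$
\E\langle f,z\rangle\geq\delta2^{-n}\sum_{R\in\cR'}\big(c_0-|e_R-Pe_R|_2\big)\geq c_0\delta k/2.
$$

It remains to bound $z$ in $L_t$, where $t=q'$. Its square function at $x$ is $|V_x\xi|_2$ with $V_x=P_xP\Pi$. These matrices satisfy
$$
\|V_x\|_{2\to2}\leq1,\qquad\|V_x\|_F^2\leq b,\qquad\int\|V_x\|_F^2\,dx=2^{-n}\|P\Pi\|_F^2\leq k,
$$
where the identity is \eqref{eq:tight}. From \eqref{eq:ros} and $\delta b\geq1$ we get
$$
\E|V_x\xi|_2^t\lesssim\big(\delta\|V_x\|_F^2\big)^{t/2}+\delta\sum_R|V_xe_R|_2^t\leq2(\delta b)^{t/2-1}\delta\|V_x\|_F^2 .
$$
Integrating and using \eqref{eq:LP} gives $\E\|z\|_t\lesssim\delta^{1/2}k^{1-1/q}b^{1/q-1/2}$. Taking expectations in \eqref{eq:dual}, we arrive at
$$
\delta k\lesssim D_q(Q)\cdot2^{rn}k^{1/\theta}\delta^{1/p}\cdot\delta^{1/2}k^{1-1/q}b^{1/q-1/2},
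$$
which is the assertion.
\end{proof}

Given $m$, take the least $n$ with $m\leq c_0^2N/4$. Choose $k=b$ if $\theta\geq q$ and $k=1$ otherwise. Choose $\delta\asymp1/b$ if $p\leq2$ and $\delta=1$ otherwise. In all four cases Proposition~\ref{prop:Lq} gives $D_q(Q)\gtrsim2^{-rn}b^{-\sigma}$. By \eqref{eq:scale}, this proves Theorem~\ref{thm:main} for $q>1$.

\section{A lower bound in $L_1$}\label{sec:L1}

For $q=1$ the function $z$ in \eqref{eq:dual} must be controlled in the uniform norm, where \eqref{eq:LP} fails. We first replace the individual Haar functions by bounded functions that annihilate $Q$, and then we add these up one at a time. The argument for $d=2$ combines two known tools. One is the counting of sign patterns, which Malykhin \cite{Mal} used for widths of independent random variables. The other is the two-dimensional Riesz product technique of Temlyakov \cite{Tem95}, which appears below as a conditional expectation.

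\begin{lemma}\label{lem:bounded}
For $\eta\in(0,1)$ and $2\leq t<\infty$ there are $\eps,C>0$ such that the following holds for all large $n$. Put $H=1$ if $d=2$ and $H=Cb^{1/t}$ if $d\geq3$. For every $Q\subset L_1$ with $\dim Q\leq\eps N$ there are functions $\zeta_R\perp Q$, $R\in\cR_n$, with
\begin{equation}\label{eq:zeta}
\max_R\|\zeta_R\|_\infty\leq H,\qquad\sum_R\|\zeta_R-h_R\|_2^2\leq\eta b.
\end{equation}
\end{lemma}

\begin{proof}
The families $\zeta=(\zeta_R)$ satisfying \eqref{eq:zeta} form a convex, weak$^*$ compact subset of $(L_\infty)^N$. Each of them defines a functional $u\mapsto\sum_R\langle\zeta_R,u_R\rangle$ on the finite-dimensional space $Q^N$, and we must show that one of these functionals is zero. By the separation theorem, it is enough to find for each fixed $u\in Q^N$ one such functional that vanishes at $u$. The vectors $u(x)=(u_R(x))_R$ lie in a subspace $U\subset\R^N$ with $\dim U\leq\eps N$. So it suffices to satisfy \eqref{eq:zeta} with $\zeta(x)\in U^\perp$ for every $x$.

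Let $d\geq3$. Write $h(x)=(h_R(x))_R$, and let $\zeta^0(x)$ be its orthogonal projection onto $U^\perp$. Orthogonality of the Haar functions gives
$$
\int|h(x)-\zeta^0(x)|_2^2\,dx=2^{-n}\dim U\leq\eps b.
$$
Each $\zeta^0_R$ is a Haar sum whose coefficient vector has Euclidean norm at most one. Hence $\|\zeta^0_R\|_t^t\leq C_t2^{-n}$, by \eqref{eq:tight} and \eqref{eq:LP}. The set where $\max_R|\zeta^0_R|>H$ therefore has measure at most $C_tb/H^t$, which is at most $\eta/2$ for a suitable $C$. We put $\zeta=0$ on this set and $\zeta=\zeta^0$ elsewhere. Since $|h(x)|_2^2=b$, condition \eqref{eq:zeta} holds if $\eps\leq\eta/2$.

Now let $d=2$. By duality, for each $a\in\{\pm1\}^N$ there is a vector $w(a)\in U^\perp$ with $|w(a)|_\infty\leq1$ and $\langle w(a),a\rangle=\min_{v\in U}|a-v|_1$. We can choose it so that $w(-a)=-w(a)$. With $\sgn(0)=1$, we have
$$
|a_R-v_R|\geq1-\frac{a_R}2\int_{-1}^1\sgn(v_R-\tau)\,d\tau .
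$$
Thus $\langle w(a),a\rangle\geq N-\max_{g}\langle a,g\rangle$, where $g$ runs over the sign patterns of vectors in $U+\R(1,\dots,1)$. This space has dimension at most $M=\lfloor\eps N\rfloor+1$, so by the Sauer--Shelah lemma there are at most $(eN/M)^M$ patterns. For uniformly random $a$, the usual bound on a maximum of subgaussian variables gives
\begin{equation}\label{eq:close}
\E|w(a)-a|_2^2\leq2N-2\,\E\langle w(a),a\rangle\leq2\sqrt{2NM\log(eN/M)}\leq\eta N,
\end{equation}
provided that $\eps$ is small and $n$ is large.

For a function $\phi$ on $\{\pm1\}^N$ with Walsh coefficients $\hat\phi(S)$, $S\subset\cR_n$, define
$$
(\mathcal E\phi)(x)=\E\big[\phi(a)\ \big|\ a_R=h_R(x)\text{ for all }R\ni x\big]=\sum_S\hat\phi(S)\prod_{R\in S}h_R(x).
$$
Put $\zeta_R=\mathcal Ew_R$. As $\zeta(x)$ is an average of vectors $w(a)$, it lies in $U^\perp\cap[-1,1]^N$.

In the plane, distinct boxes of $\cR_n$ with a common point have distinct widths and distinct heights. So for $S\neq\emptyset$ the product $\prod_{R\in S}h_R$ is either zero or, up to sign, the Haar function of the box $R^*=\bigcap_{R\in S}R$. If $|R^*|=2^{-n-l}$, then $R^*$ lies in $l+1$ boxes of $\cR_n$, and $S$ must contain the narrowest of them. Hence at most $2^l$ sets $S$ give the same $R^*$. By orthogonality of Haar functions and the Cauchy--Schwarz inequality,
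$$
\|\mathcal E\phi\|_2^2\leq2^{-n}\sum_S\hat\phi(S)^2=2^{-n}\,\E\phi^2\qquad\text{whenever }\E\phi=0.
$$
We apply this to the odd functions $\phi(a)=w_R(a)-a_R$, for which $\mathcal E\phi=\zeta_R-h_R$. Summing over $R$ and using \eqref{eq:close} proves \eqref{eq:zeta}.
\end{proof}

To add up these functions we use a random walk that is frozen wherever it has become large, in the manner of Lovett and Meka \cite{LM}.

\begin{proposition}\label{prop:L1}
Let $\eps$ and $H$ be given by Lemma~\ref{lem:bounded} with $\eta=c_0^2/32$. If $n$ is large and $\dim Q\leq\eps N$, then
$$
D_1(Q)\gtrsim2^{-rn}\,\frac{\delta^{1-1/p}\,b^{1-1/\theta}}{\sqrt{\delta b}+H}.
$$
\end{proposition}

\begin{proof}
Let $M=\delta N/4$, and let $\xi_1,\dots,\xi_M$ be independent random signs. We construct boxes $R_l$ and functions $g_l\perp Q$ that depend only on $\xi_1,\dots,\xi_{l-1}$, and we set
$$
z_l=\sum_{i\leq l}\xi_ig_i,\qquad f=\sum_{l\leq M}\xi_l\varphi_{R_l}.
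$$
At step $l$, call a box \emph{available} if it has not been selected and fewer than $\delta2^n$ boxes of its shape have been selected. At most $b/4$ shapes are full and at most $N/4$ boxes have been selected. So at least $N/2$ boxes are available.

If $\|z_{l-1}\|_2^2>2\delta b$, select any available box and put $g_l=0$. Otherwise call the step \emph{active}, and let
$$
\Omega=\big\{x:|z_{l-1}(x)|\leq\sqrt{2\delta b/\eta}\big\},\qquad\text{so that}\quad|\Omega^c|\leq\eta .
$$
Apply Lemma~\ref{lem:bounded} to the space $\one_\Omega Q$. The functions $\one_\Omega\zeta_R$ annihilate $Q$, and
$$
\sum_R\|\one_\Omega\zeta_R-h_R\|_2^2\leq\eta b+|\Omega^c|b\leq2\eta b.
$$
By Markov's inequality, at least $3N/4$ of the terms are at most $8\eta2^{-n}=c_0^22^{-n}/4$. Select an available box $R_l$ with this property and put $g_l=\one_\Omega\zeta_{R_l}$. By \eqref{eq:corr} and the triangle inequality,
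$$
\langle\varphi_{R_l},g_l\rangle\geq c_02^{-n}/2,\qquad\|g_l\|_2^2\leq4\cdot2^{-n}.
$$

Since $g_l$ is bounded by $H$ and vanishes outside $\Omega$, induction gives $\|z_M\|_\infty\leq\sqrt{2\delta b/\eta}+H$. Martingale differences are orthogonal, so $\E\|z_{l-1}\|_2^2\leq4M2^{-n}=\delta b$. Every step is therefore active with probability at least $1/2$, and the same orthogonality yields
$$
\E\langle f,z_M\rangle=\sum_{l\leq M}\E\langle\varphi_{R_l},g_l\rangle\geq c_0M2^{-n}/4=c_0\delta b/16.
$$
Finally, $z_M\perp Q$, and $\|f\|_B\lesssim2^{rn}b^{1/\theta}\delta^{1/p}$ by \eqref{eq:atoms}. The assertion follows from \eqref{eq:dual}.
\end{proof}

Given $m$, take the least $n$ with $m\leq\eps N$. For $p\geq2$ choose $\delta=1$ and $t=2$. Then $H\lesssim\sqrt b$, and Proposition~\ref{prop:L1} gives $D_1(Q)\gtrsim2^{-rn}b^{-\sigma}$. For $p<2$ choose $\delta\asymp1/b$, which gives $D_1(Q)\gtrsim2^{-rn}b^{-\sigma}/H$. Here $H=1$ if $d=2$, and otherwise $H\lesssim b^{1/t}$ with $t$ as large as we please. By \eqref{eq:scale}, the proof of Theorem~\ref{thm:main} is complete.

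\subsection{Comparison with the upper bounds}

For $1\leq p<2$ and $d\geq3$ we have shown that
$$
d_m(\bH,L_1)=m^{-r}(\log m)^{(d-1)(r+1/p)+o(1)}.
$$
Thus the exponent on the right of \eqref{eq:gap} is the correct one in $L_1$ too. We have not been able to remove the term $o(1)$, either here or for $\bW$. For the Nikol'skii and Besov classes it would suffice to prove Lemma~\ref{lem:bounded} with a constant $H$. Our planar proof does not extend, since in three or more variables a product of Haar functions of equal volume need not be a Haar function. The exact order for $\sigma>0$ and $r\leq\max\{1,(d-1)\sigma\}$ also remains open.

\end{document}
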